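\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\AB}{\mathcal{A}(B)}
\newcommand{\cB}{\overline{B}}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\known}[1]{\par\vspace{2mm}$\blacklozenge$ {\sl #1}\par\vspace{2mm}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1}}

\newtheorem{defin}{Definition}

\begin{document}

\title{The Hayden--Suffridge fixed point problem and the boundary
Schwarz--Wolff lemma in reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a uniformly continuous self-mapping of the closed unit
ball of a reflexive Banach space which is holomorphic in the open ball
and has no fixed point. The space is $\ell^2$ with a uniformly smooth
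norm arbitrarily close to the usual one. In the opposite direction, we
prove a boundary Schwarz--Wolff lemma and a fixed point theorem in
every reflexive, weakly uniformly convex space.
\end{abstract}

Let $X$ be a complex Banach space with open unit ball $B$, and let
$\Delta$ be the open unit disk in $\C$. The hyperbolic (Kobayashi)
metric of $B$ is
\begin{equation}\label{rho}
\rho(x,y)=\inf\left\{\tanh^{-1}t:\ 0\le t<1,\ \varphi\in\Hol(\Delta,B),\
\varphi(0)=x,\ \varphi(t)=y\right\}.
\end{equation}
That this formula defines a metric was shown by Lempert \cite{L} in
finite dimensions and by Dineen, Timoney and Vigu\'e \cite{DTV} in
general. A mapping $F:B\to B$ is $\rho$-nonexpansive if
$\rho(F(x),F(y))\le\rho(x,y)$ for all $x,y\in B$. Every holomorphic
self-mapping of $B$ has this property.

\begin{defin}
We write $\AB$ for the class of continuous mappings $F:\cB\to\cB$
which map $B$ holomorphically into $B$. The space $X$ has the
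holomorphic fixed point property if every $F\in\AB$ has a fixed point
in $\cB$.
\end{defin}

\begin{defin}
A flow on $B$ is a family $\{F_t\}_{t\ge0}$ of self-mappings of $B$
such that $F_0=I$, $F_{t+s}=F_t\circ F_s$, and $F_t(x)\to x$ as
$t\to0^+$ for each $x\in B$. Its generator, when it exists, is
$f(x)=\lim_{t\to0^+}(x-F_t(x))/t$.
\end{defin}

Brouwer's theorem fails for continuous mappings in infinite dimensions
\cite{Ka}. In a Hilbert space, however, holomorphy restores it, as
Goebel, S\c{e}kowski and Stachura proved \cite{GSS} (see also
\cite{GR}):

\known{Every complex Hilbert space has the holomorphic fixed point
property.}

The same is true for finite products of Hilbert spaces with the
maximum norm \cite{KS}. The reason behind the Hilbert space result is
the boundary Schwarz--Wolff lemma: a mapping with no interior fixed
point preserves a family of ellipsoids which shrink to a single point
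of the sphere. For flows, Elin, Reich and Shoikhet \cite{ERS} give the
following form of this principle.

\known{Let $B$ be a Hilbert ball and let $f$, uniformly continuous on
$\rho$-balls, generate a flow of $\rho$-nonexpansive mappings. If $f$
does not vanish in $B$, then there is $\tau\in\partial B$ such that
the flow preserves the ellipsoids
$\{x:|1-\langle x,\tau\rangle|^2<s(1-\|x\|^2)\}$, $s>0$, and $f$ tends
to zero along a curve ending at $\tau$.}

One would like to know how much of this depends on the inner product.
Some restriction on the space is certainly needed.

\head{Example 1.} The affine mapping
$F(x_1,x_2,\dots)=(\frac12,x_1,x_2,\dots)$ belongs to $\AB$ when
$X=c_0$, and it has no fixed point. No affine example exists in a
reflexive space, since there $\cB$ is weakly compact and continuous
affine mappings are weakly continuous.

\vspace{2mm}

Holomorphic mappings need not be weakly continuous. Nevertheless, in
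1976 Hayden and Suffridge \cite{HS} showed that in reflexive spaces a
fixed point almost always exists:

\known{If $X$ is separable and reflexive and $F\in\AB$, then
$\lambda F$ has a fixed point in $\cB$ for almost every
$\lambda\in\partial\Delta$.}

Their theorem says nothing about $\lambda=1$, and leaves the following
problem (see the survey \cite{H}).

\vspace{2mm}

$\bullet$ \emph{Does every separable reflexive complex Banach space
have the holomorphic fixed point property?}

\vspace{2mm}

To our knowledge this has remained open. The corresponding problem for
norm-nonexpansive mappings has recently received a positive answer in
the preprint \cite{O}. We show that the answer to the holomorphic
problem is negative, even for spaces almost isometric to Hilbert
space.

\head{Theorem 1.} {\it Let $(X,\|\cdot\|_0)$ be a complex Banach space
isomorphic to $\ell^2$, and let $\varepsilon>0$. There is a norm
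$\|\cdot\|$ on $X$ with
\[
(1-\varepsilon)\|x\|_0\le\|x\|\le(1+\varepsilon)\|x\|_0,\quad x\in X,
\]
whose unit ball $B$ admits a mapping $F\in\AB$ that is uniformly
continuous on $\cB$ and has no fixed point in $\cB$. If $\|\cdot\|_0$
is a Hilbert norm, then $\|\cdot\|$ can be taken uniformly smooth.}

\vspace{2mm}

The exceptional set in the Hayden--Suffridge theorem can in fact be
any closed set of measure zero.

\head{Theorem 2.} {\it Let $E\subset\partial\Delta$ be a nonempty
closed set of Lebesgue measure zero. There are a space isomorphic to
$\ell^2$, with unit ball $B$, and a uniformly continuous $F\in\AB$
such that
\[
E=\{\lambda\in\partial\Delta:\ \lambda F\ \mbox{has no fixed point in}\
\cB\}.
\]}

On the other hand, a rather weak form of uniform convexity is enough
for a positive answer.

\begin{defin}
The space $X$ is weakly uniformly convex if for each $x^*\in X^*$ and
each $b>0$ there is $\delta>0$ such that $\|(x+y)/2\|\le1-\delta$
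whenever $x,y\in\cB$ and $|x^*(x-y)|\ge b$.
\end{defin}

\head{Theorem 3.} {\it Let $X$ be reflexive and weakly uniformly
convex. Let $\Ss$ be either the sequence of iterates of a
$\rho$-nonexpansive self-mapping of $B$, or a flow of such mappings.
If $\Ss$ has no common fixed point in $B$, then there are a point
$\tau\in\partial B$ and a continuous function $h:B\to\R$ such that

(a) $h\circ F\le h$ for every $F\in\Ss$;

(b) the sets $E_s=\{x\in B:h(x)\le s\}$ are convex, and
$\bigcap_{s>\inf h}\overline{E_s}=\{\tau\}$.

\noindent In particular, $X$ has the holomorphic fixed point property.}

\head{Corollary.} {\it On every separable reflexive complex Banach
space, the norms with the holomorphic fixed point property are dense
among all equivalent norms. On $\ell^2$, the norms without this
property are dense as well.}

\vspace{2mm}

The proof of Theorem 1 has two ingredients. The first is an entire
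mapping $G$ of $\ell^2$ which preserves a bounded, almost real convex
set $K$, has no fixed point in $K$, and increases the distance $\delta$
to $K$ by at most $\delta^2/16$. The second is a ball which has a copy
of $K$ as a face. The ball is so flat near this face that the loss
$\delta^2/16$ is recovered when $G$ is multiplied by a suitable, almost
real, holomorphic function. Very flat real faces were used before by
Bracci and \"Okten \cite{BO1,BO2} to obtain nonconvergent orbits in
finite-dimensional convex domains.

Theorem 3 follows the horosphere method, which was applied to compact
and condensing mappings of strictly convex balls in \cite{KKR,BKR}.
Local uniform convexity of $\rho$ in uniformly convex spaces was
studied by Budzy\'nska \cite{Bu}. The convexity estimate we need,
inequality (\ref{mid}) below, is uniform over all centers in $B$. This
is what allows us to dispense with compactness of the mappings.

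We use two more known facts. For the first see \cite{EH,KRS}.

\known{The metric $\rho$ is complete, and
$\rho(x,y)\le\tanh^{-1}\bigl(\|x-y\|/(1-\|x\|)\bigr)$ whenever
$\|x-y\|<1-\|x\|$. If $F:B\to B$ is $\rho$-nonexpansive and
$|\alpha|<1$, then $\alpha F$ is a strict $\rho$-contraction, and so
has a fixed point in $B$.}

The second is the Rudin--Carleson theorem combined with Fatou's peak
function \cite{Ho}.

\known{Let $E\subset\partial\Delta$ be closed and of measure zero.
Every continuous function $E\to\partial\Delta$ extends to a function
$s$, continuous on $\cD$ and holomorphic in $\Delta$, with $|s|<1$ on
$\cD\setminus E$.}

\head{Proof of Theorem 1.} We write $\|\cdot\|_2$ for the usual norm of
the complex space $\ell^2$. Distances to subsets of $\ell^2$ refer to
this norm.

\head{Step 1.} \emph{Coordinates.} Let $|\cdot|$ be an equivalent
Hilbert norm on $X$, equal to $\|\cdot\|_0$ if the latter is a Hilbert
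norm. Replacing $\|\cdot\|_0$ by $(\|\cdot\|_0^2+\eta|\cdot|^2)^{1/2}$
with a small $\eta>0$, we may assume that its closed unit ball $\cB_0$
satisfies
\begin{equation}\label{uc}
\left\|\frac{x+y}2\right\|_0^2\le1-\frac\eta4|x-y|^2,\quad x,y\in\cB_0.
\end{equation}
Choose a unit vector and a norm-one functional which equals $1$ at this
vector, and identify the kernel of the functional with $\ell^2$. Then
$X=\C\times\ell^2$, and for some $R\ge1$,
\[
\|(\zeta,0)\|_0=|\zeta|\le\|(\zeta,w)\|_0\le R\,(|\zeta|+\|w\|_2).
\]
Apply (\ref{uc}) to $x=(\zeta,w)\in\cB_0$ and $y=(1,0)$. The left-hand
side is at least $\bigl((1+\Re\zeta)/2\bigr)^2\ge\Re\zeta$. Hence, for
some constant $L$,
\begin{equation}\label{cap}
\|w\|_2\le L\sqrt{1-\Re\zeta},\quad(\zeta,w)\in\cB_0.
\end{equation}
Fix a small number $c\in(0,1/(5R))$ and put $N=(2L+3)/c$.

\head{Step 2.} \emph{The set $K$.} Let $\chi(s)=\max\{1-s,0\}$ and
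$\beta_1=1/8$. Given $\beta_j$, choose a polynomial $P_j$ with
$|P_j-\chi|\le\beta_j/2$ on $[0,3]$. Then choose
$\beta_{j+1}\in(0,\beta_j/2]$ so small that
\begin{equation}\label{poly}
|P_j(s')-\chi(s)|\le\beta_j\quad\mbox{if}\quad s\in[0,3],\ s'\in\C,\
|s'-s|\le12\beta_{j+1}.
\end{equation}
Define
\begin{gather*}
K_0=\{x\in\ell^2:\ x_j\in[0,1]\ \mbox{for all}\ j,\ \|x\|_2^2\le3\},\\
\Pi=\{p\in\ell^2:\ |p_j|\le\beta_j\ \mbox{for all}\ j\},\qquad K=K_0+\Pi.
\end{gather*}
Since $\Pi$ is compact, $K$ is closed. It is convex, contains $0$, and
$\|k\|_2\le\sqrt3+\frac14<2$ for $k\in K$.

Consider the quadratic polynomials
\[
q_j(u)=\sum_{i>j}u_i^2,\quad u\in\ell^2,\ j\ge1.
\]
Suppose that $u=x+p+v$, where $x\in K_0$, $p\in\Pi$ and
$\|v\|_2\le\beta_{j+1}$. The sequence $(p_i+v_i)_{i>j}$ has norm at
most $3\beta_{j+1}$, so
$|q_j(u)-q_j(x)|\le3\beta_{j+1}(2\sqrt3+3\beta_{j+1})\le12\beta_{j+1}$.
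By (\ref{poly}),
\begin{equation}\label{read}
|P_j(q_j(u))-\chi(q_j(x))|\le\beta_j.
\end{equation}

\head{Step 3.} \emph{The mapping $G$.} Choose $\kappa_j\in(0,1]$ such
that
\begin{equation}\label{kappa}
\kappa_{j+1}\le\frac{\kappa_j}2,\qquad
\kappa_j\max_{|s|\le(N+j)^2}|P_j(s)|\le\frac{2^{-j}\beta_{j+1}^2}{16},
\end{equation}
and define $G:\ell^2\to\ell^2$ coordinatewise by
\[
G(u)_j=(1-\kappa_j)u_j+\kappa_jP_j(q_j(u)).
\]
By (\ref{kappa}), the series of the nonlinear terms converges uniformly
on bounded sets. Thus $G$ is entire and bounded on bounded sets. By the
Cauchy estimates it is also Lipschitz on bounded sets.

\emph{The mapping $G$ has no fixed point in $K$.} Indeed, let $u=x+p\in K$ and
$G(u)=u$. Then $u_j=P_j(q_j(u))$ for all $j$. Since $q_j(x)\to0$,
inequality (\ref{read}) gives $u_j\to\chi(0)=1$, which is impossible in
$\ell^2$.

Next we claim that
\begin{equation}\label{G}
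\dist(G(u),K)\le\delta+\frac{\delta^2}{16},\quad\mbox{where}\quad
\delta=\dist(u,K),\quad\|u\|_2\le N.
\end{equation}
Write $u=x+p+v$ with $x\in K_0$, $p\in\Pi$ and $\|v\|_2=\delta$. Let
$\Lambda=\{j:\delta\le\beta_{j+1}\}$. For $j\in\Lambda$ put
$y_j=\chi(q_j(x))$ and $\tilde p_j=P_j(q_j(u))-y_j$. For
$j\notin\Lambda$ put $y_j=\tilde p_j=0$. Set
\[
x'_j=(1-\kappa_j)x_j+\kappa_jy_j,\qquad
p'_j=(1-\kappa_j)p_j+\kappa_j\tilde p_j.
\]
By (\ref{read}) we have $p'\in\Pi$, and by (\ref{kappa}),
\[
\|G(u)-x'-p'\|_2\le\|v\|_2+\sum_{j\notin\Lambda}\kappa_j|P_j(q_j(u))|
\le\delta+\frac{\delta^2}{16}.
\]

It remains to check that $x'\in K_0$. Clearly $x'_j\in[0,1]$. Let $J$
be the first index with $q_J(x)<1$, and let $S=\sum_{j\le J}x_j^2$.
Then $\|x\|_2^2<S+1$, and $y_j=0$ for $j<J$. Convexity of the square
gives
\[
\|x'\|_2^2\le\|x\|_2^2-\sum_j\kappa_jx_j^2+\sum_{j\ge J}\kappa_j
\le\|x\|_2^2+\kappa_J(2-S).
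\]
If $S\ge2$, the right-hand side is at most $\|x\|_2^2\le3$. If $S<2$,
it is at most $(S+1)+(2-S)=3$. This proves (\ref{G}).

\head{Step 4.} \emph{The new norm.} Put $A=2e^4/c^2$ and let $M\ge2$ be
a parameter. It will be fixed in Step 5; nothing constructed so far
depends on it. For $0<r\le2/c$ define
\[
l(r)=\log\frac Ar\ge4,\qquad m(r)=\log l(r),\qquad
\theta(r)=\frac M{M+m(r)},
\]
and let $\theta(0)=0$. The function $\theta:[0,2/c]\to[0,1)$ is
continuous and increasing. It is also concave, because
$\theta'=M/\bigl(r\,l\,(M+m)^2\bigr)$ and the denominator has
logarithmic derivative
\[
\frac1r\left(1-\frac1l-\frac2{l(M+m)}\right)>0.
\]

Let $Q$ be the closed convex hull of the set
\begin{equation}\label{gen}
\{(\zeta,\zeta k+v):\ |\zeta|\le1,\ k\in K,\
\|v\|_2\le\theta(1-|\zeta|)\}.
\end{equation}
Then $Q$ is invariant under multiplication by unimodular scalars, and
$0\in Q\subset4R\cB_0$. The set
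\[
\cB=(1-c)\cB_0+cQ
\]
is therefore weakly compact and absolutely convex, and
$(1-c)\cB_0\subset\cB\subset(1+4cR)\cB_0$. It is the closed unit ball
of a norm $\|\cdot\|$, which is as close to $\|\cdot\|_0$ as we wish
when $c$ is small. The dual norm is $(1-c)\|\cdot\|_0^*$ plus a
continuous seminorm. If $\|\cdot\|_0$ is a Hilbert norm, such a sum is
uniformly convex, and so $\|\cdot\|$ is uniformly smooth.

We need two properties of this ball. The first is
\begin{equation}\label{in}
|\xi|\le1,\quad\dist(U,K)\le\theta(1-|\xi|)\quad\Longrightarrow\quad
\xi\,(1,cU)\in\cB.
\end{equation}
It holds because $\xi(1,cU)=(1-c)(\xi,0)+c(\xi,\xi U)$ and
$(\xi,\xi U)$ lies in the set (\ref{gen}).

The second property is that every $(\zeta,cu)\in\cB$ satisfies
$|\zeta|\le1$, $\|u\|_2\le N$ and
\begin{equation}\label{out}
\dist(u,K)\le\theta(r/c)+C_0\sqrt r,\quad\mbox{where}\quad
r=|1-\zeta|,\quad C_0=\frac{L+3}c.
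\end{equation}
The first two bounds are clear. To prove (\ref{out}), note that
$|1-\zeta|^2\le2(1-\Re\zeta)$ on $\cD$. Hence each point $(\zeta,u)$ of
(\ref{gen}) satisfies
\[
\dist(u,K)\le\theta(1-\Re\zeta)+3\sqrt{1-\Re\zeta}.
\]
The left-hand side is convex in $u$ and the right-hand side is concave
in $\zeta$, so this inequality holds on all of $Q$. Now write
$(\zeta,cu)=(1-c)(\zeta_1,w_1)+c(\zeta_2,u_2)$ with
$(\zeta_1,w_1)\in\cB_0$ and $(\zeta_2,u_2)\in Q$. The nonnegative
numbers $t_i=1-\Re\zeta_i$ satisfy $(1-c)t_1+ct_2\le r$. Using
(\ref{cap}), we get
\[
\dist(u,K)\le\frac{1-c}c\,L\sqrt{t_1}+\theta(t_2)+3\sqrt{t_2}
\le\frac Lc\sqrt r+\theta(r/c)+3\sqrt{r/c},
\]
and (\ref{out}) follows.

\head{Step 5.} \emph{The mapping $F$.} With principal branches of the
logarithm, set
\[
g(\zeta)=\frac{1+\zeta}2,\qquad
\mu(\zeta)=\log\log\frac A{1-\zeta},\qquad
a(\zeta)=\frac{\mu(\zeta)}{M+\mu(\zeta)},
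\]
and $a(1)=1$. For $\zeta\in\cD\setminus\{1\}$ and $r=|1-\zeta|$ we have
$\mu(\zeta)=\log(l(r)+i\alpha)$ with $|\alpha|\le\pi/2$. Consequently,
\begin{equation}\label{mu}
\Re\mu(\zeta)\ge m(r)>0,\qquad
|\mu(\zeta)-m(r)|\le\frac{|\alpha|}{l(r)}\le1.
\end{equation}
In particular, $a$ is holomorphic in $\Delta$ and continuous on $\cD$.
Define
\begin{equation}\label{F}
F(\zeta,cu)=g(\zeta)\,\bigl(1,\ c\,a(\zeta)G(u)\bigr),\quad
(\zeta,cu)\in\cB.
\end{equation}
This mapping is holomorphic in $B$ and uniformly continuous on $\cB$.
We show that $F(\cB)\subset\cB$ if $M$ is large. By (\ref{in}), it is
enough to prove
\begin{equation}\label{goal}
\dist(a(\zeta)G(u),K)\le\theta(1-|g(\zeta)|),\quad(\zeta,cu)\in\cB.
\end{equation}

If $\zeta=1$, then $u\in K$ by (\ref{out}), and (\ref{goal}) follows
from (\ref{G}). So let $r=|1-\zeta|\in(0,2]$, and abbreviate $m=m(r)$
and $\theta=\theta(r)$. By the choice of $A$ we have
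$l(r/c)\ge l(r)/2$ and $l(r^2/8)\le2l(r)$. Therefore
\begin{equation}\label{slow}
\theta(r/c)\le\frac M{M+m-1}\le\theta+\frac{2\theta^2}M,\qquad
\theta(r^2/8)\ge\frac M{M+m+1}\ge\theta-\frac{\theta^2}M.
\end{equation}
By (\ref{mu}), the number $a(\zeta)$ is very close to the real number
$1-\theta$:
\begin{equation}\label{real}
|a(\zeta)-(1-\theta)|=\frac{M\,|\mu(\zeta)-m|}{(M+m)\,|M+\mu(\zeta)|}
\le\frac{\theta^2}M.
\end{equation}
Also,
\begin{equation}\label{root}
(1-\theta)\sqrt r=\theta^2\,\frac{m(M+m)\sqrt r}{M^2}
\le C_1\frac{\theta^2}M,
\end{equation}
where $C_1=\sup_{0<r\le2}m(r)(1+m(r))\sqrt r<\infty$.

Let $\delta=\dist(u,K)$. By (\ref{out}) and (\ref{slow}),
\[
\delta\le\theta+\frac{2\theta^2}M+C_0\sqrt r\le2\theta+C_0\sqrt r,
\qquad\mbox{and so}\qquad
\frac{\delta^2}{16}\le\frac{\theta^2}2+C_0^2\sqrt r.
\]
Put $C_2=\sup\{\|G(u)\|_2:\|u\|_2\le N\}$. Since
$(1-\theta)K\subset K$, the estimates (\ref{G}), (\ref{real}) and
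(\ref{root}) yield
\begin{align*}
\dist(a(\zeta)G(u),K)
&\le(1-\theta)\left(\delta+\frac{\delta^2}{16}\right)+C_2\frac{\theta^2}M\\
&\le(1-\theta)\left(\theta+\frac{2\theta^2}M+\frac{\theta^2}2
+(C_0+C_0^2)\sqrt r\right)+C_2\frac{\theta^2}M\\
&\le\theta-\frac{\theta^2}2+C_3\frac{\theta^2}M,
\end{align*}
where $C_3=2+(C_0+C_0^2)C_1+C_2$ does not depend on $M$.

Take $M=2C_3+2$. Then the last expression equals $\theta-\theta^2/M$,
which is at most $\theta(r^2/8)$ by (\ref{slow}). Finally,
$|1+\zeta|^2+|1-\zeta|^2\le4$ gives
\[
1-|g(\zeta)|\ge\frac{1-|g(\zeta)|^2}2\ge\frac{r^2}8.
\]
This proves (\ref{goal}).

By (\ref{goal}) we have $\|a(0)G(0)\|_2\le3$, so
$\|F(0)\|_0\le\frac12+\frac32cR<1-c$. Thus $F(0)\in B$, and the maximum
principle shows that $F(B)\subset B$. Hence $F\in\AB$.

\head{Step 6.} \emph{Absence of fixed points.} Suppose that
$(\zeta,cu)\in\cB$ is fixed by $F$. Then $\zeta=g(\zeta)$, that is,
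$\zeta=1$. By (\ref{out}) we have $u\in K$, and by (\ref{F}) we have
$G(u)=u$. This contradicts Step 3, and Theorem 1 is proved.

\head{Proof of Theorem 2.} Choose a closed arc
$\Gamma\ne\partial\Delta$ whose interior contains $E$. Let $\psi$ be
the Herglotz integral of a smooth nonnegative function on
$\partial\Delta$ which vanishes on $\Gamma$ but not identically. Then
$\psi$ is smooth on $\cD$, $\Re\psi>0$ in $\Delta$, and $\Re\psi=0$ on
$\Gamma$. Put $g=e^{-t\psi}$, where $t>0$ is so small that
$|g'|\le\frac12$ on $\cD$ and the image of $\Gamma$ under
$\zeta\mapsto\zeta/g(\zeta)$ contains $E$. The second requirement can
be met because this mapping sends $\Gamma$ continuously into
$\partial\Delta$ and tends uniformly to the identity as $t\to0$.

For each $\lambda\in\partial\Delta$, the contraction $\lambda g$ has a
unique fixed point $\zeta(\lambda)$ in $\cD$. The function
$\lambda\mapsto\zeta(\lambda)$ is $2$-Lipschitz, and it is injective
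since $\lambda=\zeta(\lambda)/g(\zeta(\lambda))$. By the choice of $t$
it maps $E$ into $\Gamma$. Thus $E'=\zeta(E)$ is a closed subset of
$\partial\Delta$ of measure zero. Let $s$ be the Rudin--Carleson
extension of $g(\zeta)/\zeta$ from $E'$, with $|s|<1$ on
$\cD\setminus E'$.

Let $X_1$ and $F_1$ be a space and a mapping given by Theorem 1. Equip
$\C\times X_1$ with the maximum norm and define
\[
F(\zeta,x)=(g(\zeta),\,s(\zeta)F_1(x)).
\]
Then $F\in\AB$, and $F$ is uniformly continuous. The fixed points of
$\lambda F$ are the points $(\zeta(\lambda),x)$ with
$x=\lambda s(\zeta(\lambda))F_1(x)$. If $\lambda\in E$, then
$\lambda s(\zeta(\lambda))=1$ and there is no such $x$. If
$\lambda\notin E$, then $|\lambda s(\zeta(\lambda))|<1$ and such an $x$
exists. This proves Theorem 2.

\head{Proof of Theorem 3.}

\head{Step 1.} Let $x,y\in B$ be distinct and let $w=(x+y)/2$. We claim
that there is $\gamma>0$ such that
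\begin{equation}\label{mid}
\rho(w,z)\le\max\{\rho(x,z),\rho(y,z)\}-\gamma\quad\mbox{for all}\
z\in B.
\end{equation}

Put $b=\|x-y\|/2$ and $t_0=\tanh(\rho(x,y)/2)$. Take a norm-one
functional $x^*$ with $x^*(x-y)=2b$. Let $\delta$ correspond to $x^*$
and $b$ as in Definition 3; we may assume that $\delta\le1-\|w\|$. Fix
$n$ so large that $\sigma=(b/2)^n$ satisfies
\begin{equation}\label{n}
\sigma\le\min\left\{\frac b8,\frac{t_0}2\right\},\qquad
\frac{16}{t_0^2}\left(\frac23\right)^n\le\frac\delta4.
\end{equation}
None of these choices involves $z$.

Now let $z\in B$, and let $t<1$ satisfy
$\tanh^{-1}t>\max\{\rho(x,z),\rho(y,z)\}$. Then $t\ge t_0$. By
(\ref{rho}) and a dilation of the variable, there are $B$-valued
mappings $\varphi_1,\varphi_2$, holomorphic in a neighborhood of $\cD$,
with $\varphi_1(0)=x$, $\varphi_2(0)=y$ and
$\varphi_1(t)=\varphi_2(t)=z$. Set
\[
\varphi=\frac{\varphi_1+\varphi_2}2,\qquad
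q=\frac{x^*(\varphi_1-\varphi_2)}2,\qquad
p(\zeta)=\frac{(\zeta-t)(1-t\zeta)}\zeta.
\]
Then $\varphi(0)=w$, $q(0)=b$ and $|q|<1$. On $\partial\Delta$ we have
$p(\zeta)=|\zeta-t|^2\in[0,4]$; multipliers of this kind are standard
in the theory of extremal disks \cite{L}. The mapping
\[
\tilde\varphi=\varphi-\sigma p\cdot(\varphi-w)
\]
is holomorphic near $\cD$, and $\tilde\varphi(t)=z$. On
$\partial\Delta$ it is a convex combination of $\varphi$ and $w$, so
there
\[
1-\|\tilde\varphi\|\ge(1-\sigma p)(1-\|\varphi\|)+\sigma p\,\delta.
\]
At the points where $|q|\ge b/2$ we have $1-\|\varphi\|\ge\delta$, and
the right-hand side is at least $\delta$. At the other points
$|q|^n\le\sigma$. In both cases
\[
1-\|\tilde\varphi\|\ge\frac\delta4\,p\,|q|^n\quad\mbox{on}\
\partial\Delta.
\]
By the maximum principle, for each $v$ with $\|v\|\le\delta/4$ the
mapping
\[
\Phi(\zeta)=\tilde\varphi(\zeta)+(\zeta-t)^2q(\zeta)^n\,v
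\]
sends $\Delta$ into $\cB$. Since $\Phi(t)=z\in B$, it sends $\Delta$
into $B$.

We choose $v$ so that $\Phi(\sigma)=w$. The Schwarz lemma gives
$\|\varphi(\sigma)-w\|\le2\sigma$ and
$|q(\sigma)|\ge b-2\sigma\ge3b/4$. Since $\sigma|p(\sigma)|\le1$, we
have $\|\tilde\varphi(\sigma)-w\|\le4\sigma$. By (\ref{n}), the
required vector indeed satisfies
\[
\|v\|=\frac{\|w-\tilde\varphi(\sigma)\|}{(t-\sigma)^2|q(\sigma)|^n}
\le\frac{4\sigma}{(t_0/2)^2(3b/4)^n}
=\frac{16}{t_0^2}\left(\frac23\right)^n\le\frac\delta4.
\]
Therefore
\[
\rho(w,z)=\rho(\Phi(\sigma),\Phi(t))\le\tanh^{-1}t-\tanh^{-1}\sigma.
\]
Taking the infimum over $t$, we obtain (\ref{mid}) with
$\gamma=\tanh^{-1}\sigma$.

\head{Step 2.} We construct $h$. Let $\alpha_j=1-j^{-2}$. Put
$T_j=\alpha_jF$ if $\Ss$ consists of the iterates of $F$, and
$T_j=\alpha_jF_{1/j}$ if $\Ss=\{F_t\}_{t\ge0}$. Let $z_j\in B$ be the
fixed point of $T_j$. Fix a free ultrafilter $\mathcal U$ on the
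positive integers and define
\[
h(x)=\lim_{\mathcal U}\bigl[\rho(x,z_j)-\rho(0,z_j)\bigr],\quad x\in B.
\]
This function is finite and $1$-Lipschitz with respect to $\rho$, hence
continuous. By (\ref{mid}),
\begin{equation}\label{strict}
h\left(\frac{x+y}2\right)<\max\{h(x),h(y)\},\quad x\ne y.
\end{equation}
In particular, the sets $E_s$ are convex.

In the discrete case, $\rho(T_j(x),z_j)\le\rho(x,z_j)$ and
$\rho(T_j(x),F(x))\to0$. This gives (a). In the case of a flow, fix
$x\in B$ and $t>0$, and let $n_j$ be the integer part of $jt$. The
trajectory of $x$ is $\rho$-continuous, so it is compact on $[0,t]$.
Hence there is a constant $C$ such that, for large $j$,
\[
\rho\bigl(T_j^{n_j}(x),F_{n_j/j}(x)\bigr)
\le\sum_{i=1}^{n_j}\rho\bigl(\alpha_jF_{i/j}(x),F_{i/j}(x)\bigr)
\le\frac{Cn_j}{j^2}.
\]
Thus $\rho(T_j^{n_j}(x),F_t(x))\to0$. Since
$\rho(T_j^{n_j}(x),z_j)\le\rho(x,z_j)$, we again obtain (a).

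\head{Step 3.} The sets $\overline{E_s}$, $s>\inf h$, are nested,
nonempty, convex and weakly compact. Their intersection $Z$ is
therefore nonempty and convex. A point of $Z\cap B$ would minimize $h$.
By (\ref{strict}) there is at most one minimizer, and by (a) it would
be a common fixed point of $\Ss$. Hence $Z\subset\partial B$. A weakly
uniformly convex space is strictly convex, so $Z$ is a single point
$\tau$. This proves (b).

Finally, let $F\in\AB$ have no fixed point in $B$. By (a) and
continuity, $F$ maps each $\overline{E_s}$ into itself. So
$F(\tau)=\tau$, and Theorem 3 is proved.

\head{Proof of Corollary.} If $X$ is separable and reflexive, the unit
ball of $X^*$ contains a dense sequence $\{x_n^*\}$. For $\eta>0$ put
\[
\|x\|_\eta^2=\|x\|^2+\eta\sum_n2^{-n}|x_n^*(x)|^2.
\]
If $\|x\|_\eta,\|y\|_\eta\le1$, then
$\|(x+y)/2\|_\eta^2\le1-\eta2^{-n-2}|x_n^*(x-y)|^2$ for every $n$.
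Hence $\|\cdot\|_\eta$ is weakly uniformly convex, and Theorem 3
applies to it. As $\eta\to0$, these norms tend to $\|\cdot\|$ uniformly
on bounded sets. The second assertion is Theorem 1.

\head{Example 2.} Let $F$ be the mapping of Theorem 1 and let $f=I-F$.
By \cite{RS}, $f$ generates a flow of holomorphic self-mappings of $B$.
This generator is uniformly continuous on $\cB$ and vanishes nowhere on
$\cB$. So there is no curve ending at a point of $\partial B$ along
which $f$ tends to zero. The existence of a boundary null point, quoted
above from \cite{ERS}, can thus be destroyed by an arbitrarily small
change of the Hilbert norm.

\head{Example 3.} Theorem 3 applies to every uniformly convex space,
for instance to $L^p$ and to the Schatten classes with $1<p<\infty$. In
such a space the invariant sets shrink to $\tau$ in norm. Indeed, if
$x_s\in E_s$ and $s$ decreases to $\inf h$, then $x_s\to\tau$ weakly by
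(b), and hence strongly because $\|\tau\|=1$. Thus uniform convexity
implies the holomorphic fixed point property, while by Theorem 1
uniform smoothness does not.

\vspace{2mm}

The ball in Theorem 1 is not strictly convex, and the factor $a(\zeta)$
in (\ref{F}) is not H\"older continuous at $\zeta=1$. We do not know
whether a counterexample can have a strictly convex reflexive ball, or
whether it can be Lipschitz on $\cB$.

\end{document}
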